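# Phase Transitions of the Open Totally Asymmetric Exclusion Process in a Random Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the open totally asymmetric exclusion process with i.i.d. jump rates. The transition between low and high density remains of first order, and its location depends on the sample, as Enaud and Derrida predicted from simulations. At this transition the domain wall is uniformly distributed. The transitions to the maximal current phase also depend on the sample, and any amount of disorder gives the current a corner there.

## 1. Introduction

In low dimensional equilibrium systems, quenched disorder rounds first order phase transitions (Aizenman and Wehr (1989)), and the free energy does not depend on the sample. Much less is known away from equilibrium. The basic example of a nonequilibrium phase transition is provided by the totally asymmetric exclusion process with open boundaries. This is the Markov chain on $\{0,1\}^N$ with generator
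$$\begin{aligned}\mathcal Lf(\eta)={}&\lambda_0[1-\eta(1)][f(\eta^1)-f(\eta)]+\lambda_N\eta(N)[f(\eta^N)-f(\eta)]\\&+\sum_{i=1}^{N-1}\lambda_i\eta(i)[1-\eta(i+1)][f(\eta^{i,i+1})-f(\eta)],\end{aligned}$$
where $\eta^i$ has coordinate $i$ flipped and $\eta^{i,i+1}$ has two coordinates exchanged. We call $\lambda_i$ the rate of *bond* $i$, and put $\alpha=\lambda_0$ and $\beta=\lambda_N$. In the stationary state, particles cross every bond at the same mean rate $J(\lambda_0,\dots,\lambda_N)$, the *current*.

When all interior rates equal $r$, the behavior as $N\to\infty$ is classical; see Liggett (1975) and Derrida, Evans, Hakim and Pasquier (1993). A low density phase and a high density phase are separated by the line $\alpha=\beta<r/2$, across which the density jumps. For $\alpha,\beta\ge r/2$ the current takes its maximal value $r/4$. The transitions into this last phase are of second order, in that the first derivatives of the current are continuous. On the first order line, the two densities are separated by a uniformly distributed domain wall. Refined versions of this fact, based on exact formulas, are in Bryc, Najnudel and Wang (2024) and Schmid and Yang (2026).

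Enaud and Derrida (2004) simulated the process with i.i.d. interior rates. They found evidence that the first order transition survives, but at a location that remains random in the limit. They also asked how the domain wall is distributed at that transition, and how disorder modifies the second order transitions. See Section 11.1 of Blythe and Evans (2007) for a discussion, and Szavits-Nossan (2013) for expansions at small current. The rigorous theory of site disorder has mainly concerned the infinite line. There Seppäläinen (1999) proved the hydrodynamic limit, and Bahadoran and Bodineau (2018) and Sly (2016) proved that the flux has a plateau. We prove the prediction of Enaud and Derrida and answer their two questions.

Let $p_1,p_2,\dots,p_1',p_2',\dots$ be i.i.d., bounded and nonconstant, and suppose that the minimum $r$ of their support is positive. These variables form the *sample*. As in the simulations, the system grows by the insertion of bonds at its center:
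$$\lambda_i=p_i\quad(1\le i\le N/2),\qquad \lambda_{N-i}=p_i'\quad(1\le i<N/2).$$
Write $J_N$ for its current. With $\eta$ distributed according to the stationary law, put
$$F_N(y)=\frac1N\sum_{i\le yN}\eta(i),\qquad 0\le y\le1.$$

Appending a bond cannot increase the current, so the limits
$$a(\alpha)=\lim_{n\to\infty}J(\alpha,p_1,\dots,p_n),\qquad b(\beta)=\lim_{n\to\infty}J(\beta,p_1',\dots,p_n')$$
exist. They are independent random functions with values in $(0,r/4]$, and they determine the phase diagram.

**Theorem 1.** *There is a nonrandom function $\delta(j)\ge\sqrt{1/4-j/r}$ on $(0,r/4)$ such that the following hold for almost every sample and all $\alpha,\beta>0$.*

*(a) $J_N\to j:=\min\{a(\alpha),b(\beta)\}$.*

*(b) If $a(\alpha)<b(\beta)$, then $F_N(y)\to(\frac12-\delta(j))y$ in probability for every $y$.*

*(c) If $a(\alpha)>b(\beta)$, then $F_N(y)\to(\frac12+\delta(j))y$ in probability for every $y$.*

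The next result describes $a$. It applies equally to $b$.

**Theorem 2.** *For almost every sample, $a$ is continuous, $a(0+)=0$, and there is an $\alpha^*\in(0,r/2]$ such that $a=r/4$ on $[\alpha^*,\infty)$. On $(0,\alpha^*)$ the function $a$ is continuously differentiable, with $a'>0$. Moreover,*
$$\liminf_{\alpha\uparrow\alpha^*}a'(\alpha)>0.\tag{1.1}$$

For constant rates, $a(\alpha)=\alpha(1-\alpha/r)$ on $(0,r/2]$, and the limit in (1.1) is zero. Thus arbitrarily weak disorder turns the second order transitions into first order ones, in the sense that the derivative of the current jumps. A change of order was observed numerically for certain deterministic rate profiles by Goswami, Chatterjee and Mukherjee (2022).

For $0<j\le r/4$, let $\alpha_j$ and $\beta_j$ be the smallest solutions of $a(\alpha)=j$ and $b(\beta)=j$. In particular $\alpha^*=\alpha_{r/4}$. For fixed $\beta$, the low density phase ends at
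$$\alpha_c(\beta)=\alpha_{b(\beta)}.$$
If $b(\beta)<r/4$, the density jumps there.

**Theorem 3.** *For each $j\in(0,r/4]$, the distribution of $\alpha_j$ has no atoms. The same is true of $\alpha_c(\beta)$ for each $\beta>0$.*

Two independent samples therefore almost surely have different transition points. Our last result shows that, within a single sample, the jump of the density is as sharp as it is without disorder.

**Theorem 4.** *The following holds for almost every sample, every $j\in(0,r/4)$ and every real $x$. Take $\alpha=\alpha_j+x/N$ and $\beta=\beta_j$. Then $F_N$ converges in distribution, in the uniform norm, to the function that vanishes at $0$ and has slope $\frac12-\delta(j)$ on $(0,S)$ and slope $\frac12+\delta(j)$ on $(S,1)$. Here $S$ has density proportional to $e^{-\gamma xs}$ on $[0,1]$, where*
$$\gamma=\frac{4\delta(j)\,a'(\alpha_j)}{\sigma_a^2+\sigma_b^2}\in(0,\infty).$$
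*In particular, $S$ is uniform when $x=0$.*

The constants $\sigma_a^2$ and $\sigma_b^2$ are the variance rates defined by (3.3) for the sequences $(\alpha_j,p_1,\dots)$ and $(\beta_j,p_1',\dots)$. The exponential law is the one suggested by the heuristic domain wall theory of Kolomeisky, Schütz, Kolomeisky and Straley (1998). Taking expectations gives the shape of the transition.

**Corollary 1.** *In the setting of Theorem 4, with $z=\gamma x/2\neq0$, the mean density converges to $\frac12+\delta(j)(\coth z-1/z)$. For $x=0$ it converges to $\frac12$.*

**Remark.** In the maximal current phase, where $a(\alpha)=b(\beta)=r/4$, we determine the current but not the density profile.

Section 2 represents the process by paths of least cost. Theorems 2 and 3 are proved in Section 3, and Theorems 4 and 1 in Section 4. The picture of a path attracted by two walls is due to Krug and Tang (1994). For constant rates, Elboim and Schmid (2022) used such paths to study mixing times.

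## 2. Heights and paths

From now on, $P$ and $E$ refer to the dynamics with the sample fixed. The number $\Lambda$ is an upper bound for all rates under discussion. The constants $C,c>0$ may change from line to line.

Give bond $i$ a Poisson clock of rate $\lambda_i$, and attempt a jump across that bond at each ring. Define heights $h_i(t)$, $0\le i\le N$, by requiring that
$$h_i(t)-h_{i-1}(t)=\tfrac12-\eta_t(i)$$
and that $h_i$ increase by one at each jump across bond $i$. A ring of bond $i$ produces a jump unless some neighboring bond $l$ has $h_l=h_i-\frac12$.

A *path* from $(i,t)$ to $(k,s)$, $s\le t$, is a finite sequence of steps of two kinds.

- A horizontal step goes from $(l,\tau)$ to $(l\pm1,\tau)$. It costs $\frac12$.
- A vertical step goes from $(l,\tau)$ to $(l,\tau')$ with $\tau'<\tau$. It costs the number of rings of bond $l$ in $(\tau',\tau]$.

Let $G_V(i,t;k,s)$ be the least total cost of a path that stays in the interval of bonds $V$. It satisfies the triangle inequality, and changes by at most $\frac12$ when $i$ or $k$ moves by one. It does not decrease when rings are added or $V$ is reduced. Nor does it decrease when $[s,t]$ is enlarged, since the extra parts of a path can be replaced by horizontal steps.

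Along a step, the height drops by at most the cost of the step. Hence
$$h_i(t)\le h_k(s)+G_{[0,N]}(i,t;k,s).\tag{2.1}$$
From every point there is a *tight* path, along which the drop in height equals the cost. To construct it, follow a bond backward in time and pass through the rings that produced jumps. At any other ring, step to a lower neighbor. (These are the backward paths of Ferrari (2018).)

For the stationary process with current $J$, it follows that
$$EG_{[0,N]}(i,u;k,0)\ge Ju+E[h_i(0)-h_k(0)],\qquad EG_{[0,N]}(0,u;0,0)\le Ju+N.\tag{2.2}$$
So $J$ is the limiting cost per unit time. It is therefore unchanged by reversing the list of rates, nondecreasing in each rate, and at most the current of any block of consecutive bonds. Monotonicity of the current in the rates, and bounds on it from long atypical stretches, were used for disordered exclusion processes by Chayes and Liggett (2007).

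Two facts about constant rates will be needed. The first, from Derrida, Domany and Mukamel (1992), is that for $N$ sites
$$J(r,\dots,r)=r\,\frac{N+2}{4N+2}.\tag{2.3}$$
The second is that the product measure of density $\theta$ is stationary for the rates $(r\theta,r,\dots,r,r(1-\theta))$, with current $r\theta(1-\theta)$. Let $G^r$ be the least cost on $\mathbb Z$ when all rates are $r$. Applying (2.2) with $\theta=\frac12\pm v$ on larger and larger intervals gives
$$EG^r(i,u;k,0)\ge r(\tfrac14-v^2)u+v|i-k|,\qquad 0\le v<\tfrac12.\tag{2.4}$$
By thinning the clocks, $G^r$ becomes a lower bound for the cost of any path whose vertical steps use bonds of rate at least $r$.

Finally, let $F$ be the least cost in a fixed family of paths spanning a time interval of length $u$. Let $D_{k,\tau}F$ be the change in $F$ caused by adding a ring at $(k,\tau)$. It lies in $[0,1]$ and vanishes off any given optimal path, so
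$$\sum_k\lambda_k\int(D_{k,\tau}F)^2\,d\tau\le\Lambda u.$$
Proposition 3.1 of Wu (2000) says that an integrable Poisson functional with $DF\le1$ and $\int(DF)^2\le w$ exceeds its mean by more than $z$ with probability at most $\exp\{-\frac z2\log(1+z/w)\}$. Applied to $\pm F$, it gives
$$P(|F-EF|>z)\le2\exp\Big\{-\frac z2\log\Big(1+\frac z{\Lambda u}\Big)\Big\}.\tag{2.5}$$
In particular $E(F-EF)^4\le Cu^2$ for $u\ge1$. We also use the Poisson form of Russo's formula,
$$\frac{\partial EF}{\partial\lambda_k}=\int E\,D_{k,\tau}F\,d\tau\in[0,u].\tag{2.6}$$

## 3. The current in a half line and its dependence on the sample

This section contains the proofs of Theorems 2 and 3. Consider rates $\lambda=(\lambda_0,\lambda_1,\dots)$ with $0<\lambda_0\le\Lambda$ and $r\le\lambda_i\le\Lambda$ for $i\ge1$. Put $L(s,t)=G_{[0,\infty)}(0,t;0,s)$. By (2.2) and subadditivity,
$$a(\lambda):=\lim_nJ(\lambda_0,\dots,\lambda_n)=\inf_u\frac{EL(0,u)}u=\lim_{u\to\infty}\frac{EL(0,u)}u.\tag{3.1}$$

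A *geodesic* is an optimal path between two points on bond $0$. An *excursion* is a part of a path that leaves bond $0$ and ends on first returning to it. Let $e(s,t)$ be the least cost of a path from $(0,t)$ to $(0,s)$ with no vertical step on bond $0$. Like $L$, it is monotone in the interval $[s,t]$. For an integer $\tau$, let $R_\tau$ be the highest bond visited during $[\tau,\tau+1]$ by any geodesic.

**Lemma 1.** *Suppose $a(\lambda)<r/4$. Then there are $n,C,c$ such that $P(R_\tau>z)\le Ce^{-cz}$ for all $z$. The same bound holds for every rate sequence $\lambda'$ as above with $\lambda_i'\le\lambda_i$ for $i\le n$. It also holds when paths are restricted to $[0,m]$, for any $m\ge n$.*

*Proof.* Choose $n$ with $J(\lambda_0,\dots,\lambda_n)<r/4$. By (2.2), (2.4) and (2.5), for integers $s<t$,
$$P\big(e(s,t)\le G_{[0,n]}(0,t+1;0,s-1)\big)\le Ce^{-c(t-s)},$$
uniformly over the systems in the statement. An excursion of a geodesic is itself optimal. So if it spans $[s',t']$, the event above occurs with $s=\lceil s'\rceil$ and $t=\lfloor t'\rfloor$, provided $s<t$.

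Sum over $s$ and $t$. Outside an event of probability $Ce^{-cy}$, every excursion of a geodesic that meets $[\tau,\tau+1]$ lasts at most $y$. Its height is at most its cost. By optimality, this cost is at most the number of rings of bond $0$ in $[\tau-y,\tau+1+y]$. Take $y=z/(4\Lambda)$. ∎

Joining a geodesic to bond $0$ at time $v\in[s,t]$ shows that
$$0\le L(s,v)+L(v,t)-L(s,t)\le R_{\lfloor v\rfloor}.\tag{3.2}$$
When $a(\lambda)<r/4$, the variable $L(0,2u)$ is thus within a bounded $L^2$ distance of the sum of two independent copies of $L(0,u)$. Iterating this statement for the mean and the standard deviation gives a number $\sigma\ge0$ such that
$$0\le EL(0,u)-au\le C,\qquad\big|\operatorname{sd}L(0,2^k)-\sigma2^{k/2}\big|\le C.\tag{3.3}$$
The constant is uniform over the sequences in Lemma 1. Consequently $\sigma$ is continuous in $\lambda_0$ where $a<r/4$.

The constants in Lemma 1 deteriorate as $a\uparrow r/4$. To obtain (1.1) we have to use the disorder. Fix $\varepsilon>0$ such that $p_1\ge r+\varepsilon$ with positive probability. Call a bond *fast* if its rate is at least $r+\varepsilon$, and *slow* otherwise.

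**Lemma 2.** *Fix $C_0$. If $n$ is large and $\lambda_1,\dots,\lambda_n\ge r$ contain no run of more than $C_0\log n$ slow bonds, then*
$$J(\lambda_1,\dots,\lambda_n)\ge\frac r4+(\log n)^{-7}.$$

*Proof.* Here we use the usual last passage representation. Start the system empty. The time of the $m$th jump across bond $i$ satisfies
$$T(m,i)=\max\{T(m,i-1),T(m-1,i+1)\}+w(m,i),$$
where missing terms are zero and the $w(m,i)$ are independent exponential variables of rate $\lambda_i$. With $2m+i$ as a discrete time, $T$ is the maximal weight of a nearest neighbor walk on the bonds.

Add $z\in\mathbb R$ to each weight on a fast bond. For even $k$, let $M_k(z)$ be the maximal weight of a walk through $k$ successive times, with free endpoints. By subadditivity,
$$\Phi(z)=\lim_k\frac{EM_k(z)}k=\inf_k\frac{EM_k(z)}k.$$
The function $\Phi$ is convex, and $\Phi(0)=1/(2J)$. We bound it at one positive and one negative point.

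The first bound is the comparison used by Sly (2016). An exponential variable of rate $r$ is the sum of one of rate $\lambda_i$ and an independent nonnegative variable of mean $1/r-1/\lambda_i$. Jensen's inequality and (2.3) therefore give
$$\Phi(\mu)\le\frac2r,\qquad\text{where }\mu=\frac1r-\frac1{r+\varepsilon}.$$

For the second bound, let $\ell=\lceil C_0\log n\rceil$ and take an even $k\sim(\log n)^5$. A walk that avoids the fast bonds stays in one slow run. The maximal weight in that run is stochastically smaller than in the system with $\ell$ sites and all rates $r$. By (2.3), the latter system has limiting weight per step
$$\Phi_\ell=\frac2r-\frac3{r(\ell+2)}.$$
Every walk in it can be extended to fixed endpoints using $O(\ell)$ more steps. Superadditivity then bounds the mean of the maximum by $k\Phi_\ell+C\ell$.

This maximum is a $\sqrt k/r$-Lipschitz function, in the Euclidean norm, of independent standard exponential variables. A $D$-Lipschitz function of such variables deviates from its mean by more than $y$ with probability at most $Ce^{-cy/D}$ (Bobkov and Ledoux (1997)). So the maximum over all slow runs has mean at most
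$$k\Phi_\ell+C\ell+C\sqrt k\log n.$$

There are at most $n2^k$ walks altogether. A union bound gives $E(M_k(0)-z)^+\le1$ for $z=C_1k$ with $C_1$ large. Hence
$$\Phi(-z)\le\Phi_\ell+C(\log n)^{-3/2}\le\frac2r-\frac c{\log n}.$$
By convexity,
$$\frac1{2J}\le\frac z{z+\mu}\Phi(\mu)+\frac\mu{z+\mu}\Phi(-z)\le\frac2r-c(\log n)^{-6}.\qquad∎$$

Let $\Omega$ be the set of sequences $p$, with entries in the convex hull of the support of $p_1$, that have two properties:

- for each $\varepsilon'>0$, there are arbitrarily long runs of entries below $r+\varepsilon'$;
- the longest slow run among the first $n$ entries has length $O(\log n)$.

This set has probability one, and is preserved by changes of finitely many entries.

**Proposition 1.** *Fix $p\in\Omega$, $k\ge0$ and $\alpha_0>0$. Consider the sequences $\lambda=(\alpha,p_1,p_2,\dots)$ with $\alpha\in[\alpha_0,\Lambda]$, where, if $k\ge1$, the entry $p_k$ may be replaced by any number in $[r,\Lambda]$. There is a $c>0$ with the following property. If two such sequences differ only in that $\lambda_k<\tilde\lambda_k$, and $a(\tilde\lambda)<r/4$, then*
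$$a(\tilde\lambda)-a(\lambda)\ge c(\tilde\lambda_k-\lambda_k).$$

*Proof.* Let $\lambda$ be any of these sequences with $a=a(\lambda)<r/4$. In this proof, "large $u$" refers to a threshold that does not depend on $\lambda$. We show that long excursions occupy a small fraction of the time, and then modify the clocks near bond $0$.

*Step 1.* The cost $e(0,u)$ is at most one plus the number of rings of bond $1$ in $(0,u]$. Restricting paths to the first $\lceil u^2\rceil$ bonds therefore changes its mean by $o(1)$. Lemma 2 and (2.2) now give, for large $u$,
$$Ee(0,u)\ge\frac{ru}4+2u^{0.95}.\tag{3.4}$$

Take a geodesic for $L(0,T)$, with $T$ an integer. Let $n(u)$ be the number of its excursions that last at least $u$. Remove them, and cut what remains at visits to bond $0$. This can be done so as to produce at most $n(u)+1+Tu^{-3/2}$ pieces, each lasting at most $2u^{3/2}$. Put
$$\begin{aligned}\Delta={}&\sum_{t-s\le2u^{3/2}}\big[a(t-s)-u^{0.9}-L(s,t)\big]^+\\&+\sum_{t-s\ge u-2}\big[\tfrac r4(t-s)+(t-s)^{0.95}-e(s,t)\big]^+,\end{aligned}$$
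where the sums are over integers $0\le s<t\le T$. By (3.1), (3.4) and (2.5), $E\Delta\le T/u$ for large $u$.

Round the time interval of each piece and each removed excursion inward to integers, and add up the costs. Since $a<r/4$, we get for large $u$
$$L(0,T)\ge aT+\tfrac12u^{0.95}n(u)-2u^{0.9}(1+Tu^{-3/2})-\Delta.$$
By (3.3), $EL(0,T)\le aT+C_\lambda$. Hence, for large $u$,
$$En(u)\le Tu^{-3/2}+C_\lambda'u^{-0.05}.$$
Let $\Theta(u)$ be the total duration of the excursions that last at least $u$. Then
$$E\Theta(u)\le\sum_{i\ge0:\,2^iu\le T}2^{i+1}u\,En(2^iu)\le7Tu^{-1/2}+o(T)\tag{3.5}$$
as $T\to\infty$. Only the $o(T)$ term depends on $\lambda$.

*Step 2.* Divide $[0,T]$ into windows of length $3u$, discarding a remainder. Call a window *good* if the geodesic visits bond $0$ in both its first and last thirds, and $L$ over the middle third is at least $k+1$.

At most $\Theta(u)/u$ windows violate the first condition. Since $a\ge\min(\alpha_0,r)/4$, the second condition has probability at least $3/4$ for large $u$, by (2.5). So by (3.5) we can fix $u$, independently of $\lambda$, such that the expected number of good windows is at least $T/(6u)-o(T)$.

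If $I$ is good, deleting all rings of bond $k$ in $I$ lowers $L(0,T)$ by at least one. Indeed, between the two visits the path can now go to bond $k$, wait there and return, at cost $k$.

Let $\varphi_I(\theta)$ be the mean of $L(0,T)$ when the rate of bond $k$ is multiplied by $\theta\in[0,1]$ during $I$. We have shown that
$$\sum_I[\varphi_I(1)-\varphi_I(0)]\ge\frac T{6u}-o(T).$$
The law of the clocks for parameter $\theta$ has density at most $e^{3u\Lambda}$ with respect to the law for parameter $1$. The integrand in Russo's formula is nonnegative, so $\varphi_I'(\theta)\le e^{3u\Lambda}\varphi_I'(1)$. Therefore
$$\lambda_k\frac{\partial EL(0,T)}{\partial\lambda_k}\ge\sum_I\varphi_I'(1)\ge e^{-3u\Lambda}\frac T{6u}-o(T).$$
Divide by $T$, integrate in $\lambda_k$, and use Fatou's lemma and (3.1). ∎

*Proof of Theorem 2.* Take $p\in\Omega$. By (2.6), $a$ is nondecreasing and Lipschitz. The path that stays on bond $0$ shows that $a(\alpha)\le\alpha$. The long runs of rates close to $r$, together with (2.3), show that $a\le r/4$. If $\alpha\ge r/2$, comparison with the rates $(r/2,r,\dots,r,r/2)$ gives $a(\alpha)\ge r/4$. Let $\alpha^*$ be the smallest solution of $a(\alpha)=r/4$.

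Put $a_u(\alpha)=EL(0,u)/u$, and let $\nu$ be the number of rings of bond $0$ in $(0,u]$. Differentiating the Poisson weights gives
$$a_u'=\frac{\operatorname{Cov}(L(0,u),\nu)}{\alpha u},\qquad a_u''=\frac{\operatorname{Cov}\big(L(0,u),(\nu-\alpha u)^2-\nu\big)}{\alpha^2u}.\tag{3.6}$$
The variable $(\nu-\alpha u)^2-\nu$ has variance $2\alpha^2u^2$. On compact subsets of $(0,\alpha^*)$ we thus have $|a_u''|\le C\sqrt u$, while $|a_u-a|\le C/u$ by (3.3). Taylor's formula with increment $u^{-3/4}$ yields
$$|a_{2u}'-a_u'|\le Cu^{-1/4}.$$
Hence $a_u'$ converges locally uniformly along powers of two, and $a$ is continuously differentiable on $(0,\alpha^*)$. Proposition 1 with $k=0$ gives $a'>0$ and (1.1). ∎

The first identity in (3.6) and the Cauchy–Schwarz inequality also give
$$\sigma\ge\sqrt\alpha\,a'(\alpha)>0,\qquad0<\alpha<\alpha^*.\tag{3.7}$$

*Proof of Theorem 3.* Suppose that $p,\tilde p\in\Omega$ differ only in that $p_k<\tilde p_k$. Apply Proposition 1 with $\alpha<\alpha_j(\tilde p)$, and let $\alpha\uparrow\alpha_j(\tilde p)$. This gives
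$$a(\alpha_j(\tilde p),p_1,p_2,\dots)\le j-c(\tilde p_k-p_k)<j.$$
So $\alpha_j$ is strictly decreasing in every coordinate on $\Omega$. This includes the case $j=r/4$.

We finish with a standard antichain argument; compare Aizenman, Germinet, Klein and Warzel (2009). Generate each of $p_1,\dots,p_m$ by drawing two independent values and choosing one with a fair coin. Let $m'$ be the number of pairs with distinct values. Given everything except the corresponding $m'$ coins, each level set of $\alpha_j$ is an antichain in $\{0,1\}^{m'}$. By Sperner's theorem its conditional probability is at most $C/\sqrt{m'+1}$. Since $m'\to\infty$ as $m\to\infty$, there are no atoms. For $\alpha_c(\beta)$, condition on $p'$, which fixes $b(\beta)$. ∎

## 4. The domain wall and the phase diagram

Before proving Theorems 4 and 1, we identify the function $\delta$. Extend $p$ to an i.i.d. sequence indexed by $\mathbb Z$, and put $g(i,k,u)=EG_{\mathbb Z}(i,u;k,0)$. This function is Lipschitz in all three variables, uniformly in the sample.

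Kingman's theorem in rational directions, together with (2.5), gives a nonrandom function $\Gamma$ such that almost surely
$$g(\lfloor yN\rfloor,0,uN)/N\to\Gamma(y,u)$$
locally uniformly. The function $\Gamma$ is continuous, positively homogeneous, and even in $y$. Up to a change of coordinates it is the limit shape in Seppäläinen (1999).

By Egorov's theorem, the convergence on a given compact set is uniform over a set of samples of positive probability. By the ergodic theorem, the shifts in $[0,N]$ that bring the sample into this set leave gaps of length $o(N)$. The Lipschitz property then shows that almost surely, for every $M$,
$$\sup_{0\le i,k\le N,\ 0\le u\le MN}|g(i,k,u)-\Gamma(i-k,u)|=o(N).\tag{4.1}$$
Fix a sample such that $p$ and $p'$ both lie in $\Omega$ and satisfy (4.1).

For $0<j<r/4$, define
$$\delta=\delta(j)=\min_{u\ge0}\,[\Gamma(1,u)-ju].$$
By (2.4), the minimum is attained at some $u_j$, and $\sqrt{1/4-j/r}\le\delta\le\frac12$. Moreover,
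$$\Gamma(y,u)\ge ju+\delta|y|,\qquad\text{with equality for }u=u_j|y|.\tag{4.2}$$

Now consider the system of size $N$ during the time interval $[-TN^2,0]$, with $T>1$ fixed. Bonds $0$ and $N$ are the *walls*. A path is *interior* if it has no vertical step on a wall.

A statement with a random error $o(N)$ will mean the following. For each $\epsilon>0$, with probability tending to one, the statement holds with error at most $\epsilon N$, simultaneously for all the bonds, times and paths concerned.

Fix $j_1\in(j,r/4)$ and put $K=2/(j_1-j)$.

**Lemma 3.** *Every interior path from $(i,t)$ to $(k,s)$ has cost at least*
$$\max\{j_1(t-s),\ j(t-s)+\delta|i-k|\}-o(N).\tag{4.3}$$
*If $t-s=u_j|i-k|$, then for any boundary rates at most $\Lambda$,*
$$G_{[0,N]}(i,t;k,s)\le j(t-s)+\delta|i-k|+o(N).\tag{4.4}$$

*Proof.* There are polynomially many choices of bonds and integer times. Deviations of order $N$ in (2.5) can therefore be excluded for all of them by a union bound, and other times are covered by monotonicity. With (2.4), and the extra margin $(r/4-j_1)(t-s)$, this gives the first bound in (4.3). With (4.1), it gives
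$$G_{\mathbb Z}(i,t;k,s)=\Gamma(i-k,t-s)+o(N),\qquad t-s\le MN,\tag{4.5}$$
for the extension of either half of the system to $\mathbb Z$.

If $t-s\ge KN$, the second bound in (4.3) follows from the first. Otherwise, cut the path at its first and last visits to bond $\lfloor N/2\rfloor$, if there are any. Apply the first bound to the middle part. Each remaining part lies in one half, so (4.5) and (4.2) apply to it.

For (4.4), fix a small $\kappa>0$. Divide the straight segment from $(i,t)$ to $(k,s)$ into pieces of horizontal length $\lfloor\kappa N\rfloor$ and one shorter piece. By (4.5), an optimal path in $\mathbb Z$ for one piece costs $O(\kappa N)$, and so stays within $O(\kappa N)$ of its starting point. It can be used in the finite system unless the piece is that close to $0$, $N/2$ or $N$.

The number of such exceptional pieces is bounded independently of $\kappa$. For each of them, move horizontally and then vertically, at cost $O(\kappa N)+o(N)$. By the equality in (4.2), the total cost is at most $j(t-s)+\delta|i-k|+O(\kappa N)+o(N)$. Let $\kappa\downarrow0$. ∎

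**Lemma 4.** *Take $\alpha=\alpha_j+x/N$ and $\beta=\beta_j$. There are independent processes $A$ and $B$ such that*
$$\begin{aligned}G_{[0,N-1]}(0,t;0,s)&=A(t)-A(s)+o(N),\\ G_{[1,N]}(N,t;N,s)&=B(t)-B(s)+o(N).\end{aligned}\tag{4.6}$$
*For each fixed $M$, both increments equal $j(t-s)+o(N)$ when $t-s\le MN$. The process*
$$W_N(u)=\frac{A(0)-A(-uN^2)-B(0)+B(-uN^2)}N,\qquad0\le u\le T,$$
*converges in distribution to a Brownian motion $W$ with drift $a'(\alpha_j)x$ and variance rate $\sigma_a^2+\sigma_b^2>0$.*

*Proof.* Build the half line with rates $(\alpha,p_1,p_2,\dots)$, using the clocks of the finite system on bonds up to $N/2$ and new clocks beyond. Put $A(t)=L(-TN^2,t)$. Define $B$ in the same way from the other half. These processes are independent.

Lemma 1 applies, with constants independent of $N$, both to this half line and to the bonds $[0,N-1]$ of the finite system. With probability tending to one, all geodesics of either system in our time interval stay below $\log^2N$. The least costs in the two systems then agree, and (3.2) gives (4.6).

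Divide time into blocks whose length $w$ is a power of two in $[N^{3/2},2N^{3/2}]$. The values of $L$ over these blocks are i.i.d. By (3.3) and (2.5), they have mean $a(\alpha)w+O(1)$, variance $(\sigma_a^2+o(1))w$, and fourth central moment $O(w^2)$.

By (3.2), replacing an increment of $A$ by the corresponding sum over blocks causes an error $O(N^{1/2}\log^2N)$. Within a block, $L(s,t)=a(\alpha)(t-s)+o(N)$ by (2.5) and (3.3). Finally,
$$a(\alpha)=j+a'(\alpha_j)x/N+o(1/N).$$
The same statements hold for $B$, with $b(\beta)=j$. The invariance principle for triangular arrays gives the remaining assertions, and (3.7) gives positivity of the variance. ∎

*Proof of Theorem 4.* Run the stationary process, and put $X(t)=h_0(t)$ and $Y(t)=h_N(t)$. By (2.1) and (4.6),
$$X(t)-X(s)\le A(t)-A(s)+o(N),\qquad Y(t)-Y(s)\le B(t)-B(s)+o(N).\tag{4.7}$$

A part of a tight path that lasts for time $KN$ costs at most $X(t)-X(s)+N\le jKN+N+o(N)$. If it were interior, it would cost at least $jKN+2N-o(N)$ by (4.3). So, with probability tending to one,
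$$\text{every tight path visits a wall in every time interval of length }KN.\tag{4.8}$$

*Step 1: the current.* Follow a tight path from $(0,0)$ to time $-MN$. Split it into alternating sojourns and crossings, followed by a final interior part. A sojourn begins and ends on the same wall and avoids the other. A crossing is an interior path from one wall to the other.

Take $\epsilon\le\delta/2$. By Lemmas 3 and 4, with probability tending to one, each part costs at least $j$ times its duration minus $\epsilon N$, and each crossing costs a further $\delta N$. If there are $n$ crossings, there are at most $2n+2$ parts. The total cost is thus at least $jMN-2\epsilon N$, and
$$X(0)-X(-MN)\ge jMN-N.$$
The left side is nonnegative and has mean $J_NMN$. Since $M$ is arbitrary, $\liminf J_N\ge j$. Comparison with the blocks $(p_n',\dots,p_1',\beta)$ gives $\limsup J_N\le b(\beta)=j$. Therefore $J_N\to j$.

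For fixed $u$, the variables $[X(0)-X(-uN)]/N$ are uniformly integrable, since the number of jumps is at most the number of rings. Their means tend to $ju$, and by (4.7) they are at most $ju+o(1)$. So they converge to $ju$ in probability. The same applies to $Y$. By monotonicity in time, for every fixed $M$,
$$X(0)-X(s)=j|s|+o(N),\qquad Y(0)-Y(s)=j|s|+o(N),\qquad -MN\le s\le0.\tag{4.9}$$

*Step 2: the profile.* We claim that
$$h_i(0)=\min\{X(0)+\delta i,\ Y(0)+\delta(N-i)\}+o(N).\tag{4.10}$$
The upper bound follows from (2.1), (4.4) and (4.9). For the lower bound, follow a tight path from $(i,0)$ until it first visits a wall. This takes time at most $KN$ by (4.8), so (4.3) and (4.9) apply.

Put $Z_N=[X(0)-Y(0)]/N=F_N(1)-\frac12$. The cases $i=0,N$ of (4.10) give $|Z_N|\le\delta+o(1)$. In general, (4.10) says that
$$F_N(y)=\frac y2-\min\{\delta y,\ \delta(1-y)-Z_N\}+o(1).$$
This is the profile in the theorem, with the domain wall at $\frac12-Z_N/(2\delta)$. It remains to find the limiting law of $Z_N$.

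*Step 3: the position of the domain wall.* We show that, simultaneously for $0\le u\le T-1$,
$$Z_N\ge\min\Big\{W_N(u)-\delta,\ \delta+\inf_{v\le u}W_N(v)\Big\}-o(1).\tag{4.11}$$
This is an approximate form of the duality between reflecting and absorbing barriers; see Siegmund (1976).

If $uN^2<u_jN$, then (4.11) follows from $Z_N\ge-\delta-o(1)$. Otherwise, follow a tight path from $(0,0)$, and stop it at its first visit to a wall at a time $s\le-uN^2$. By (4.8), $s\ge-uN^2-KN$.

Suppose first that the stopped path does not visit bond $N$. Then (4.6) gives
$$X(0)\ge X(s)+A(0)-A(s)-o(N).$$
Apply (4.7) to $Y$ on $[s+u_jN,0]$, and then (2.1) and (4.4) from $(N,s+u_jN)$ to $(0,s)$. Since $B(s+u_jN)-B(s)=ju_jN+o(N)$, this gives
$$Y(0)\le X(s)+B(0)-B(s)+\delta N+o(N).$$
Subtracting, $Z_N\ge W_N(u)-\delta-o(1)$.

Suppose instead that the path first visits bond $N$ at time $s'\ge s$. Until then it consists of a sojourn at bond $0$ and a crossing that lasts at most $KN$. Lemmas 3 and 4 give
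$$X(0)\ge Y(s')+A(0)-A(s')+\delta N-o(N).$$
Together with (4.7) for $Y$ on $[s',0]$, this yields $Z_N\ge\delta+W_N(-s'/N^2)-o(1)$. Since $-s'/N^2\le u+K/N$, (4.11) is proved.

Interchanging the two walls gives
$$Z_N\le\max\Big\{W_N(u)+\delta,\ -\delta+\sup_{v\le u}W_N(v)\Big\}+o(1).\tag{4.12}$$

Fix $y\in(-\delta,\delta)$ and a small $\epsilon>0$.

- If $W_N$ exceeds $y+\delta+\epsilon$ by time $T-1$, before going below $y-\delta+\epsilon$, then $Z_N\ge y+\epsilon-o(1)$ by (4.11).
- If $W_N$ goes below $y-\delta-\epsilon$ by time $T-1$, before exceeding $y+\delta-\epsilon$, then $Z_N\le y-\epsilon+o(1)$ by (4.12).

Let $N\to\infty$, then $T\to\infty$, and then $\epsilon\downarrow0$. With $\theta=2a'(\alpha_j)x/(\sigma_a^2+\sigma_b^2)$, we obtain
$$P(Z_N>y)\to P(W\text{ hits }y+\delta\text{ before }y-\delta)=\frac{e^{\theta\delta}-e^{\theta y}}{e^{\theta\delta}-e^{-\theta\delta}}.$$
For $\theta=0$ the right side is read as $(\delta-y)/(2\delta)$. So the limit $Z$ has density proportional to $e^{\theta y}$ on $[-\delta,\delta]$. Then $S=\frac12-Z/(2\delta)$ has density proportional to $e^{-2\theta\delta s}=e^{-\gamma xs}$. ∎

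*Proof of Theorem 1.* Comparison with blocks at the two ends gives $\limsup J_N\le j=\min\{a(\alpha),b(\beta)\}$. If $0<j'<j$, then $\alpha>\alpha_{j'}$ and $\beta>\beta_{j'}$. Monotonicity in the rates and Step 1 above give $\liminf J_N\ge j'$. This proves (a).

Now suppose that $j=b(\beta)<a(\alpha)$. Then $j<r/4$, $\beta=\beta_j$ and $\alpha>\alpha_j$. Under the basic coupling, the stationary law is stochastically increasing in the entrance rate. For every $x$, it therefore eventually dominates the law with entrance rate $\alpha_j+x/N$. Letting $x\to\infty$ in Theorem 4 shows that, for each $y$ and each $\epsilon>0$,
$$P\big(F_N(y)\ge(\tfrac12+\delta)y-\epsilon\big)\to1.\tag{4.13}$$

Put $i=\lfloor yN\rfloor$. By (2.2), (4.4) and uniform integrability,
$$E[h_0(0)-h_i(0)]\le EG_{[0,N]}(0,u_ji;i,0)-J_Nu_ji\le\delta i+(j-J_N)u_ji+o(N).$$
Since $NF_N(y)=i/2+h_0(0)-h_i(0)$, part (a) gives $\limsup EF_N(y)\le(\frac12+\delta)y$. Together with (4.13), this proves (c). Part (b) follows by reflecting the interval and exchanging particles with holes. ∎
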